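\documentclass[pre,onecolumn,tightenlines,12pt]{revtex4}
\usepackage{amsmath}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Disordered ensembles of random matrices with exact Poisson and
semi-Poisson spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian matrices divided by a positive random variable have spacings
intermediate between those of Wigner-Dyson and of Poisson, but the Poisson
and semi-Poisson laws have been obtained in this way only within the
$2\times2$ Wigner surmise. It is proved that both are reached exactly in the
limit of large matrices. In the orthogonal ($\beta=1$) and unitary
($\beta=2$) classes, a disorder that turns the Gaudin-Mehta distribution at
the center of the spectrum into the gamma distribution of shape $\alpha$
exists if and only if $\alpha\le\beta+1$. It is unique, it is given by an
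explicit integral, and it is never of the hyperbolic type. In the unitary
class the whole Brody family is also produced.
\end{abstract}

\maketitle

\section{Introduction}

Bohigas, de Carvalho and Pato\cite{disord} gave the name of disordered
ensemble to the result of dividing a Gaussian matrix by an independent
positive random variable. The operation keeps the invariance of the ensemble
and destroys its ergodicity. The same mixtures of Gaussian ensembles appear
in the work of Muttalib and Klauder\cite{MK} and in superstatistics, where
they have been compared with spectra of mixed billiards\cite{ADFR} and
extended to Wishart matrices\cite{AAV}.

Much of their interest comes from the nearest neighbor distribution (NND).
With a generalized inverse Gaussian disorder, Bohigas and Pato\cite{hyp}
obtained a hyperbolic ensemble whose NND moves from the Wigner-Dyson form
towards the Poisson law $e^{-s}$. On the way it passes close to the
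semi-Poisson law $4se^{-2s}$ of critical systems\cite{BGS}. With an inverse
$\chi^2$ disorder, Abul-Magd and collaborators found these two laws as
limiting cases of a closed formula\cite{Abul,AMA}.

These calculations replace the NND of the Gaussian ensemble by the Wigner
surmise, that is, by its value for $2\times2$ matrices. For large matrices
the NND is the Gaudin-Mehta distribution\cite{Meht}, the second derivative of
a Fredholm determinant. The closeness of the two curves does not settle what
happens then. Finding the disorder that produces a given NND is a
deconvolution, and a small change of the kernel can make its solution
negative or leave it without any. To our knowledge it has not been decided
whether any disorder gives the Poisson or the semi-Poisson law for large
matrices.

The purpose of this paper is to decide this for the orthogonal and the
unitary ensembles (GOE and GUE), and more generally to find which gamma
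distributions can be produced. The answer is that the Poisson and
semi-Poisson laws are both attained, though not inside the hyperbolic family.
The proof uses Bernstein functions, whose role in multiplicative
factorizations of the exponential law was brought out by Bertoin and
Yor\cite{BY}.

\section{Disordered ensembles}

Let $H_G$ be an $N\times N$ Gaussian matrix with Dyson index $\beta=1$ or $2$,
and let $\xi>0$ be independent of it. The disordered matrix of
Ref.~\cite{disord} is proportional to $H_G/\sqrt{\xi}$. Denoting averages
over the disorder by a bar, we fix the constant by writing
\begin{equation}
H=\frac{H_G}{U},\qquad U=\frac{\sqrt{\xi}}{\overline{\sqrt{\xi}}} .
\end{equation}
The only assumption is that $\overline{\sqrt\xi}$ is finite, which means that
the mean level density $\rho(0)$ at the origin is finite. Consider the
probability that an interval of length $s/\rho(0)$ centered at the origin is
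empty. By dominated convergence, its limit for $N\to\infty$ and the
corresponding NND are
\begin{equation}
E(s)=\overline{E_\beta(Us)},\qquad p(s)=E''(s)=\overline{U^2p_\beta(Us)} ,
\label{mix}
\end{equation}
where $E_\beta$ and $p_\beta=E_\beta''$ are the exact functions of the
Gaussian ensemble. These have Gaussian tails, and their expansions
are\cite{Meht}
\begin{align}
E_1(s)&=1-s+\frac{\pi^2s^3}{36}-\frac{\pi^4s^5}{1200}
+\frac{\pi^4s^6}{8100}+O(s^7), \label{ser}\\
E_2(s)&=1-s+\frac{\pi^2s^4}{36}+O(s^6). \label{ser2}
\end{align}
In particular $p_\beta(s)=c_\beta s^\beta[1+O(s^2)]$ with $c_\beta>0$. We put
$m_\beta(z)=\int_0^\infty s^zp_\beta(s)\,ds$.

The distributions to be reproduced are
\begin{equation}
g_\alpha(s)=\frac{\alpha^\alpha}{\Gamma(\alpha)}s^{\alpha-1}e^{-\alpha s},
\qquad \alpha>0 .
\end{equation}
They include the Poisson law ($\alpha=1$), the semi-Poisson law ($\alpha=2$)
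and the NND of the short range plasma model\cite{BGS} ($\alpha=\beta+1$). The
following statements will be proved.

\medskip
(i) {\it For $\beta=1$ and $\beta=2$, a disorder with $p=g_\alpha$ exists if
and only if $\alpha\le\beta+1$. The law of $U$ is then unique and has the
density
\begin{equation}
w(U)=\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}
\frac{\Gamma(z+1+\alpha)}{\alpha^{z+1}\Gamma(\alpha)\,m_\beta(z+1)}\,
U^{z-1}dz . \label{w}
\end{equation}}

(ii) {\it For $\beta=2$, the Brody distribution\cite{Brody} of unit mean,
proportional to $s^q\exp(-{\rm const}\,s^{1+q})$ with $q\ge0$, is produced by
some disorder if and only if $q\le1$.}

(iii) {\it For $\beta=1$ and $\beta=2$, no generalized inverse Gaussian
disorder, including its gamma and inverse gamma limits, gives $p=g_\alpha$
for any $\alpha$.}
\medskip

The restriction in (i) is immediate. Fatou's lemma applied to (\ref{mix})
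gives $\liminf_{s\to0}p(s)/s^\beta>0$, and this fails for $g_\alpha$ when
$\alpha>\beta+1$.

Turning to existence, Eq.~(\ref{mix}) implies
\begin{equation}
\int_0^\infty s^{z+1}p(s)\,ds=\overline{U^{-z}}\;m_\beta(z+1). \label{mel}
\end{equation}
We call a function of $z>0$ a {\it moment function} if it equals
$\int t^z\nu(dt)$ for a positive measure $\nu$ on $(0,\infty)$. Such a
function determines $\nu$, and a product of moment functions is a moment
function. Let $g$ be a probability density with unit mean and finite moments.
By (\ref{mel}), $g$ is produced by a disorder if and only if
$\int s^{z+1}g(s)\,ds/m_\beta(z+1)$ is a moment function, and $\nu$ is then
the law of $1/U$. The normalizations take care of themselves: once
(\ref{mix}) holds with a positive measure, integrating it against $s$ and
against $1$ shows that the mass is one and that $\overline U=1$. This also
proves uniqueness.

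Factors $C_1C_2^z$ with $C_1,C_2>0$ play no role here, and equality up to
such a factor is written $\simeq$. What remains of (i) is therefore to show
that $\Gamma(z+1+\alpha)/m_\beta(z+1)$ is a moment function.

\section{Spacing functions of the Gaussian ensembles}

Let $D_\pm(t)$ be the Fredholm determinant $\det(1-K_\pm)$ on $(0,t)$, with
\begin{equation}
K_\pm(x,y)=\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)} .
\end{equation}
These are entire functions of $t$, and\cite{Meht} $E_1(s)=D_+(t)$,
$E_2(s)=D_+(t)D_-(t)$ with $t=\pi s/2$. In this section we show that there
are random variables $\delta_\pm\ge0$ such that
\begin{equation}
D_\pm(t)=e^{-t^2/4\mp t/2}\langle e^{-t\delta_\pm}\rangle , \label{lap}
\end{equation}
and that $F(x)={\rm Prob}(\delta_+\le x)$ grows slowly, in the sense that
\begin{equation}
x^{-1/6}F(x)\ \mbox{is nonincreasing for } x>0. \label{slow}
\end{equation}
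The prefactor in (\ref{lap}) was split off in exact form by
Ehrhardt\cite{Ehr}, by means of Wiener-Hopf-Hankel determinants. The
positivity was suggested by the Painlev\'e V expression for the
autocorrelation of the critical transverse Ising chain\cite{MPS}. Since
(\ref{slow}) is also needed, we give a direct derivation.

Take $n$ angles in $(0,\pi)$ with density proportional to
$\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_j(1\pm\cos\theta_j)$. They
form a determinantal process built on the functions $\cos(j+\frac12)\theta$
(upper sign) or $\sin(j+\frac12)\theta$ (lower sign), with $0\le j<n$. Its
kernel, scaled by $n$ at the origin, converges locally uniformly to $K_\pm$.
Hence the probability $\Pi_n^\pm$ that $(0,\vartheta)$ is empty tends to
$D_\pm(t)$ when $n\vartheta\to t$.

Put $r_0=e^{-\epsilon}$ and $c=\cos(\vartheta/2)=1/\cosh(\epsilon/2)$, so
that $\vartheta/\epsilon\to1$ as $\epsilon\to0$. In the integral for
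$\Pi^\pm_n$, replace each $\cos(\theta_j/2)$ by $c\cos(\theta_j/2)$. Since
$1-c^2\cos^2(\theta/2)=|1-r_0e^{i\theta}|^2/(1+r_0)^2$, the result is
\begin{equation}
\Pi_n^\pm=c^{2n^2\pm n}\left(\frac{1+r_0}{2}\right)^{\pm n}A_n^\pm(1).
\label{Pi}
\end{equation}
Here $A_n^\pm(r_1)$, which is continuous at $r_1=1$, denotes the ensemble
average of $\prod_jf(e^{i\theta_j})$ with
\begin{equation}
f(z)=f_+(z)f_+(1/z),\qquad
f_+(z)=\left(\frac{1-r_1z}{1-r_0z}\right)^{\pm1/2}.
\end{equation}
When $n\epsilon\to t$, the prefactor in (\ref{Pi}) tends to
$e^{-t^2/4\mp t/2}$.

For $r_0<r_1<1$, the average $A_n^\pm$ is a Toeplitz plus or minus Hankel
determinant of Fourier coefficients of $f$. We use the identity of Basor and
Ehrhardt (Proposition 4.1 of \cite{BE} and the remark following it). If $f_+$
is analytic and nonzero on the closed unit disk, with $f_+(0)=1$, it states
that
\begin{equation}
\det[f_{i-j}\pm f_{i+j+1}]_{0\le i,j<n}
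=C\det[\delta_{ij}\pm B_{i+j+1}]_{i,j\ge n},\qquad
B(z)=\frac{f_+(1/z)}{f_+(z)},
\end{equation}
with $C$ independent of $n$ and positive for our $f$. Collapsing the contour
of $B_m=\frac{1}{2\pi i}\oint B(1/x)x^{m-1}dx$ onto the cut $[r_0,r_1]$, we
find for $m\ge1$
\begin{equation}
\pm B_m=\frac1\pi\int_{r_0}^{r_1}x^{m-1}v(x)^{\pm1}dx,\qquad
v(x)=\sqrt{\frac{(x-r_0)(1-r_1x)}{(r_1-x)(1-r_0x)}} .
\end{equation}
The Fredholm expansion then reads
\begin{equation}
A_n^\pm(r_1)=C\sum_{l\ge0}\frac1{l!}\int_{[r_0,r_1]^l}
\det\left[\frac{1}{\pi(1-x_ix_j)}\right]_{i,j=1}^l\
\prod_{i=1}^lx_i^{2n}v(x_i)^{\pm1}dx_i . \label{fred}
\end{equation}
The matrix in (\ref{fred}) is positive semidefinite. Therefore
$A_n^\pm(r_1)=\int e^{-n\epsilon\delta}\mu^\pm_\epsilon(d\delta)$, where
$\mu_\epsilon^\pm$ is a positive measure in the variable
$\delta=\sum_i\kappa(x_i)$, with $\kappa(x)=(2/\epsilon)|\ln x|$.

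Choose $r_1=r_1(\epsilon)$ so close to one that $\kappa_1=\kappa(r_1)\to0$
and that $|A_n^\pm(r_1)-A_n^\pm(1)|<\epsilon$ for all $n\le\epsilon^{-2}$.
Being monotone, the Laplace transform of $\mu_\epsilon^\pm$ then converges to
$e^{t^2/4\pm t/2}D_\pm(t)$ for every $t>0$. By the continuity
theorem\cite{Feller}, $\mu^\pm_\epsilon$ converges vaguely to a measure with
this transform, and its mass is $D_\pm(0)=1$. This proves (\ref{lap}). A
Laplace transform of a positive measure is singular at its abscissa of
convergence, so (\ref{lap}) holds for negative $t$ as well, and all moments
of $\delta_\pm$ are finite.

To obtain (\ref{slow}), recall that the determinant of a positive
semidefinite matrix is at most a diagonal element times its complementary
minor. For $\Phi\ge0$ continuous with compact support, (\ref{fred}) thus
gives
\begin{equation}
\int\delta\,\Phi(\delta)\,\mu^+_\epsilon(d\delta)\le
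\int\mu^+_\epsilon(d\delta)\int_{r_0}^{r_1}
\Phi\big(\delta+\kappa(x)\big)\frac{\kappa(x)v(x)}{\pi(1-x^2)}\,dx .
\end{equation}
In terms of $\kappa\in(\kappa_1,2)$ we have
\begin{equation}
\frac{\kappa\,|dx|}{1-x^2}
=\frac{\epsilon\kappa/2}{\sinh(\epsilon\kappa/2)}\frac{d\kappa}{2}
\le\frac{d\kappa}{2},\qquad
v^2\le\frac{1-r_1x}{r_1-x}\le
\frac{\kappa+\kappa_1}{\kappa-\kappa_1}\cosh\epsilon .
\end{equation}
The resulting bound on $v$ tends to one in $L^1(0,2)$. Letting
$\epsilon\to0$, we get
$\int x\Phi(x)\,dF(x)\le\frac{1}{2\pi}\int_0^\infty\Phi(x)F(x)\,dx$. This
says that $x\,dF\le F\,dx/2\pi$, and (\ref{slow}) follows because $2\pi>6$.

\section{Construction of the disorder}

Write $\cE(u)=E_\beta(s)$ with $\pi s/2=\sqrt{2/\beta}\,u$. By (\ref{lap}),
\begin{equation}
\cE(u)=e^{-u^2/2}\langle e^{-u\omega}\rangle,\qquad \omega\ge\omega_0 .
\label{om}
\end{equation}
For the GOE, $\omega=(1+2\delta_+)/\sqrt2$ and $\omega_0=1/\sqrt2$. For the
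GUE, $\omega=\delta_++\delta_-$ with independent terms, and $\omega_0=0$.
Define
\begin{equation}
\psi_z(\omega)=\frac1{\Gamma(z)}\int_0^\infty u^{z-1}e^{-u^2/2-\omega u}du,
\qquad
\phi(z)=\langle\psi_z(\omega)\rangle
=\frac1{\Gamma(z)}\int_0^\infty u^{z-1}\cE(u)\,du .
\end{equation}
Integration by parts shows that $\phi$ is entire and that
\begin{equation}
m_\beta(z+1)\simeq\Gamma(z+2)\phi(z),\qquad
\phi(-n)=(-1)^n\cE^{(n)}(0)=\langle\He_n(\omega)\rangle , \label{phi}
\end{equation}
where $\He_n$ are the monic Hermite polynomials for the weight
$e^{-\omega^2/2}$. By (\ref{ser}) and (\ref{ser2}), $\phi$ vanishes at
$-2,\dots,-(\beta+1)$.

The idea is to multiply $\phi$ by a known moment function, chosen so that the
reciprocal of the product can be controlled. We use Mehler's kernel
\begin{equation}
M_r(y,\omega)=\sum_{n\ge0}\frac{r^n}{n!}\He_n(y)\He_n(\omega)
=\frac1\sigma e^{(\omega^2-\zeta^2)/2}=\frac1\sigma e^{(y^2-\eta^2)/2},
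\label{meh}
\end{equation}
in which $0<r<1$, $\sigma=\sqrt{1-r^2}$, $\zeta=(\omega-ry)/\sigma$ and
$\eta=(r\omega-y)/\sigma$. The product formula for parabolic cylinder
functions\cite{Glasser,Vee} is, in this notation,
\begin{equation}
\Gamma(z)\psi_z(-y)\psi_z(\omega)=\int_0^1r^{z-1}M_r(y,\omega)\,dr,
\qquad y\le\omega,\quad z>0. \label{prod}
\end{equation}
For an integer $k\ge1$ set
\begin{equation}
h_k(z)=\int_0^\infty u^{z+2k-1}e^{\omega_0u-u^2/2}du,\qquad
\Theta_k(z)=h_k(z)\phi(z),
\end{equation}
\begin{equation}
R_k(r)=(-1)^k\big\langle\partial_y^{2k}M_r(\omega_0,\omega)\big\rangle
=(-1)^k\left(\frac r\sigma\right)^{2k}
\big\langle\He_{2k}(\zeta)M_r(\omega_0,\omega)\big\rangle . \label{R}
\end{equation}
Average (\ref{prod}) over $\omega$ with $y<\omega_0$, differentiate $k$ times
in $z$ and then $2k$ times in $y$, and let $y\to\omega_0$. The outcome is
\begin{equation}
\Theta_k^{(k)}(z)=\int_0^1r^{z-1}|\ln r|^kR_k(r)\,dr . \label{key}
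\end{equation}
These steps are justified by dominated convergence. Indeed
$\zeta=\sigma\omega+r\eta$, so the last form in (\ref{meh}) gives
$|\partial_y^jM_r|\le{\rm const}\,r^j\sigma^{-j-1}(1+\omega^j)$ for bounded
$y$, while $|\ln r|^k\sigma^{-2k-1}$ is integrable at $r=1$. The same bound
shows that both sides of (\ref{key}) are analytic for ${\rm Re}\,z>-2k$, so
the identity holds there.

Suppose now that for some $k\le\beta+1$
\begin{equation}
R_k(r)\ge0\qquad\mbox{for } 0<r<1. \label{crit}
\end{equation}
Then $\Theta_k^{(k)}$ is completely monotone on $(-2k,\infty)$. As $\Theta_k$
vanishes at $-2,\dots,-k$, its divided difference at the nodes
$z,-2,\dots,-k$ is
\begin{equation}
\Psi(z)=\frac{\Theta_k(z)}{\prod_{j=2}^k(z+j)}
=\int\Theta_k^{(k-1)}\Big(t_1z-\sum_{j=2}^kj\,t_j\Big)\,dt .
\end{equation}
The second equality is the Hermite-Genocchi formula, with the integral taken
over the simplex $t_j\ge0$, $\sum_jt_j=1$. For $k=1$ it means
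$\Psi=\Theta_1$. The first form shows that $\Psi>0$ for $z>0$, and the second
that $\Psi'$ is completely monotone. Thus $\Psi$ is a Bernstein function. Its
reciprocal is then completely monotone\cite{Feller}, hence a Laplace
transform of a positive measure, hence a moment function. By (\ref{phi}),
\begin{equation}
\frac{\Gamma(z+1+k)}{m_\beta(z+1)}\simeq\frac{h_k(z)}{\Psi(z)} \label{fact}
\end{equation}
is a product of two moment functions, and $g_k$ is produced by a disorder.

The same is true for every $\alpha<k$, because
$\Gamma(z+1+\alpha)/\Gamma(z+1+k)$ is the moment function of a beta weight.
On vertical lines $h_k$ decays exponentially and moment functions are
bounded, so Mellin inversion converges absolutely and gives (\ref{w}).
Statement (i) is thus reduced to the inequality (\ref{crit}) for
$k=\beta+1$.

\section{Disordered orthogonal ensemble}

Here $k=2$. Put $Z=\sqrt2\,\omega=1+2\delta_+$. By (\ref{meh}) and (\ref{R}),
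$R_2(r)$ is a positive multiple of
\begin{equation}
J=\langle\He_4(\zeta)e^{\chi}\rangle,\qquad
\zeta=\frac{Z-r}{\sqrt2\,\sigma},\qquad
\chi=\frac{(1-r)^2-(rZ-1)^2}{4\sigma^2}\le\frac14 ,
\end{equation}
where $\He_4(\zeta)=(\zeta^2-3)^2-6\ge-6$. We prove $J\ge0$ from six moments
of $Z$ when $r\le3/5$, and from (\ref{slow}) when $r\ge3/5$. The decimals
below are roundings of the explicit expressions shown.

Starting with $r\le3/5$, let $P=4/\pi$. Eq.~(\ref{lap}) reads
$\langle e^{-tZ}\rangle=e^{t^2}E_1(Pt)$, and (\ref{ser}) gives
\begin{equation}
\langle Z\rangle,\dots,\langle Z^6\rangle=
P,\quad2,\quad\tfrac{10}{3}P,\quad12,\quad\tfrac{484}{15}P,\quad
120+\tfrac{1024}{45}P^2 .
\end{equation}
For $\chi\le1/4$ one has $0\le e^\chi-1-\chi\le0.55\chi^2$, so that
\begin{equation}
J\ge\langle\He_4(\zeta)(1+\chi)\rangle-3.3\langle\chi^2\rangle . \label{low}
\end{equation}
The two factors of the first term are given by
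\begin{align}
Q&=4\sigma^4\He_4(\zeta)=Z^4-12Z^2+12+r(24Z-4Z^3)+r^2(18Z^2-36)
-28r^3Z+25r^4,\nonumber\\
&4\sigma^2(1+\chi)=4-2r-3r^2+2rZ-r^2Z^2 .
\end{align}
Inserting the moments,
\begin{align}
\langle Q\rangle&=\tfrac{32}{3}Pr-28Pr^3+25r^4,\nonumber\\
\langle QZ\rangle&=\tfrac{64}{15}P+24Pr^2-56r^3+25Pr^4,\\
\langle QZ^2\rangle&=\tfrac{1024}{45}P^2-\tfrac{736}{15}Pr+144r^2
-\tfrac{280}{3}Pr^3+50r^4,\nonumber
\end{align}
and therefore
\begin{align}
16\sigma^6\langle\He_4(\zeta)(1+\chi)\rangle={}&\tfrac{256}{5}Pr
-\left(\tfrac{64}{3}P+\tfrac{1024}{45}P^2\right)r^2-\tfrac{704}{15}Pr^3
\nonumber\\
&-(156-56P)r^4+\left(\tfrac{682}{3}P-50\right)r^5-125r^6\nonumber\\
\ge{}&65r-65r^2-60r^3-85r^4+239r^5-125r^6 .
\end{align}
For the second term of (\ref{low}), $4\sigma^2\chi=r(Z-1)[2-r(Z+1)]$ gives
\begin{equation}
16\sigma^4\langle\chi^2\rangle
=r^2\left[12-8P-\left(\tfrac{28}{3}P-4\right)r+9r^2\right]
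\le(12-8P)r^2\le1.815\,r^2 .
\end{equation}
Using $3.3\times1.815<6$ and $125r\le75$, we arrive at
\begin{equation}
16\sigma^6J\ge r\,(65-71r-60r^2-85r^3+164r^4).
\end{equation}
The bracket decreases on $[0,3/5]$, since there $656r^3-255r^2<71$. At
$r=3/5$ it exceeds $3$. Hence $J>0$.

Turning to $r\ge3/5$, write $\zeta=\zeta_0+x$ with
\begin{equation}
\zeta_0=\sqrt{\frac{1-r}{2(1+r)}}\le\frac1{\sqrt8},\qquad
x=\frac{\sqrt2\,\delta_+}{\sigma}\ge0 .
\end{equation}
Then $\chi=r\zeta_0x-r^2x^2/2$, so that $1-x^2/2\le e^\chi\le e^{1/16}<1.065$.
Since $\He_4(\zeta_0)\ge9/4$ and $\He_4'\ge-8$ on the positive axis, we have
$\He_4(\zeta)\ge\max(2.25-8x,-6)$. Moreover $\He_4(\zeta)>0$ for $x>2.34$. We
claim that
\begin{equation}
\He_4(\zeta)e^\chi\ge G(x)=\left\{
\begin{array}{ll}
2.25-8.65x,&0\le x\le1,\\
-6.4,&1\le x\le2.34,\\
0,&x>2.34 .
\end{array}\right.
\end{equation}
Where $\He_4(\zeta)<0$, we have $x\le2.34$ and the left side is at least
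$1.065\max(2.25-8x,-6)\ge G(x)$. Where $\He_4(\zeta)\ge0$, there is something
to check only if $G(x)>0$, which requires $x<0.27$. In that range
$\He_4(\zeta)\le3$, and the left side is at least $2.25-8x-1.5x^2\ge G(x)$.

The distribution function $\tilde F$ of $x$ inherits the property
(\ref{slow}). Thus $\tilde F(x)\ge x^{1/6}\tilde F(1)$ for $x\le1$ and
$\tilde F(2.34)\le2.34^{1/6}\tilde F(1)$, and
\begin{equation}
J\ge\langle G\rangle=8.65\int_0^1\tilde F(x)\,dx-6.4\,\tilde F(2.34)
\ge\tilde F(1)\left[\tfrac67\times8.65-6.4\times2.34^{1/6}\right].
\end{equation}
The first term in the bracket exceeds $7.41$. The second is below $7.40$,
because $1.155^6>2.34$. Hence $J\ge0$, which completes the proof of (i) for
the GOE.

\section{Disordered unitary ensemble}

In this case the inequality (\ref{crit}) follows from the signs of the Taylor
coefficients of $\cE(u)$. This function is the determinant $\det(1-K)$ on
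$(-1,1)$ with kernel $K(x,x')=\frac{u}{2\pi}\int_{-1}^1e^{iuy(x-x')}dy$. By
Andr\'eief's identity, the term of order $l$ of its Fredholm series is
\begin{equation}
\frac{1}{(l!)^2}\left(-\frac{u}{2\pi}\right)^l
\int_{[-1,1]^{2l}}\left|\det[e^{iux_iy_j}]\right|^2dx\,dy .
\end{equation}
The Harish-Chandra-Itzykson-Zuber formula\cite{HCIZ} states that
\begin{equation}
\det[e^{iux_iy_j}]={\rm const}\,(iu)^{l(l-1)/2}\Delta(x)\Delta(y)
\int e^{iu\,{\rm tr}(XVYV^\dagger)}dV ,
\end{equation}
where $\Delta$ is the Vandermonde determinant, $X$ and $Y$ are the diagonal
matrices of the $x_i$ and $y_j$, and $V$ is a Haar unitary matrix. The
squared modulus of the last integral is the characteristic function of a
bounded symmetric random variable. Consequently
\begin{equation}
\cE(u)=1+\sum_{l\ge1}(-1)^lu^{l^2}\int\cos(u\tau)\,\nu_l(d\tau) \label{sq}
\end{equation}
with nonzero positive measures $\nu_l$ of compact support. Even powers of $u$
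come only from even $l$, for which $l^2$ is a multiple of four. It follows
that
\begin{equation}
(-1)^j\phi(-2j)\ge0,\qquad j=0,1,2,\dots \label{sign}
\end{equation}
The term $l=1$ is exactly $-2u/\pi$, and the next odd power is $u^9$. So we
also have $\phi(-5)=0$ and $\phi(-9)\ne0$.

Now insert the series (\ref{meh}) into (\ref{R}) with $\omega_0=0$. Using
$\He_{2j}(0)=(-1)^j(2j)!/(2^jj!)$ and (\ref{sign}), we get for every $k$
\begin{equation}
R_k(r)=\sum_{j\ge k}\frac{r^{2j}}{2^{j-k}(j-k)!}\,(-1)^j\phi(-2j)\ge0 .
\end{equation}
Averaging term by term is allowed by Cram\'er's bound
$|\He_n(\omega)|\le1.09\sqrt{n!}\,e^{\omega^2/4}$, provided that
$\langle e^{\omega^2/4}\rangle$ is finite. It is finite because, for $u>0$,
\begin{equation}
\langle e^{u\omega}\rangle=e^{u^2/2}\cE(-u)=e^{u^2/2}\det(1+K)
\le e^{u^2/2+2u/\pi}.
\end{equation}
The case $k=3$ completes the proof of (i).

The case $k=1$ gives (ii). The moment of order $z+1$ of the Brody
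distribution is $\simeq\Gamma[1+(z+1)/(1+q)]$. Since
$h_1(z)\simeq\Gamma(1+z/2)$, the duplication formula yields
\begin{equation}
\frac{\Gamma[1+(z+1)/2]}{m_2(z+1)}\simeq\frac{1}{\Theta_1(z)} ,
\end{equation}
which was shown above to be a moment function. This settles $q=1$: a suitably
disordered GUE has as its exact NND the Wigner surmise of the GOE. For $q<1$
we multiply by $\Gamma[1+2x/(1+q)]/\Gamma(1+x)$ with $x=(z+1)/2$. This is the
moment of order $-x$ of the one-sided stable law of index $(1+q)/2$, and so a
moment function of $z$.

For $q>1$ the Brody distribution decays faster than any Gaussian. No disorder
allows this, because $E(s)\ge{\rm Prob}(U\le1)E_2(s)$, and Jensen's
inequality in (\ref{om}) gives
$\cE(u)\ge\exp(-u^2/2-u\langle\omega\rangle)$.

\section{Hyperbolic disorder and other statistics}

In the hyperbolic ensemble\cite{hyp}, the density of $\xi$ is proportional to
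$\xi^{\lambda-1}\exp[-(a/\xi+b\xi)/2]$. The limits $a=0$ and $b=0$ are the
gamma and the inverse gamma disorders.

If $b>0$, all positive moments of $U$ are finite. The bound
$|p_\beta(s)-c_\beta s^\beta|\le{\rm const}\,s^{\beta+2}$, valid for all
$s>0$, then gives $p(s)={\rm const}\,s^\beta[1+O(s^2)]$. No $g_\alpha$ has
this form.

If $b=0$, we have $\overline{U^{-z}}\simeq\Gamma(z/2-\lambda)$. By
(\ref{mel}) and (\ref{phi}), $p=g_\alpha$ would imply
\begin{equation}
\phi(z)\simeq\frac{\Gamma(z+1+\alpha)}{\Gamma(z+2)}\,
\frac{1}{\Gamma(z/2-\lambda)} \label{nogo}
\end{equation}
in the whole plane. But $\phi(-4)=0\ne\phi(-6)$ for the GOE, by (\ref{ser}),
and $\phi(-5)=0\ne\phi(-9)$ for the GUE. If $\alpha$ is not an integer, the
right side of (\ref{nogo}) vanishes at both $-6$ and $-9$. If $\alpha$ is an
integer, then $\alpha\le\beta+1$, and the first factor is a polynomial that
does not vanish to the left of $-(\beta+1)$. The zero at $-4$ or $-5$ must
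then belong to the second factor, which consequently vanishes at $-6$ or $-9$
too. Each case is contradictory, and (iii) is proved.

The same transforms explain the observations of Ref.~\cite{hyp}. In the Wigner
surmise, $m_1(z+1)$ is replaced by $\Gamma[(z+3)/2]$. The Poisson and
semi-Poisson laws then correspond to $b=0$ with $\lambda=-1$ and $\lambda=-2$,
which are the limiting cases of Refs.~\cite{AMA,Abul}. On the other hand, the
absolute moments of the semi-circle law are
$\simeq\Gamma[(z+1)/2]/\Gamma(2+z/2)$, and those of a Gaussian are
$\simeq\Gamma[(z+1)/2]$. The limiting level density is therefore Gaussian if
and only if $b=0$ and $\lambda=-2$. This is why a Gaussian density and a
semi-Poisson NND were seen to appear together. By (iii), the coincidence is
exact only in the surmise, and for large matrices no disorder produces both.

Statement (i) cannot be extended to other energies or to the joint law of the
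spacings. At the energy $e\sqrt{2N}$ with $e\ne0$, the local density is
proportional to $U\sqrt{1-e^2U^2}$. This is bounded, so the argument used for
$b>0$ excludes every $g_\alpha$. Ratios of consecutive spacings are not
changed by the division by $U$, and they keep their Wigner-Dyson
distribution. Finally, conditioning on $U$ and using (\ref{mel}) at $z=-2$,
the number variance of the ensemble with $p=g_\alpha$ is
\begin{equation}
\Sigma^2(L)=\overline{\Sigma^2_\beta(UL)}
+\left[\frac{\alpha}{(\alpha-1)\,m_\beta(-1)}-1\right]L^2,\qquad\alpha>1,
\end{equation}
where $\Sigma^2_\beta$ is that of the Gaussian ensemble. For $\alpha\le1$ the
moment $\overline{U^2}$ diverges, and with it $\bar\xi$ and $\Sigma^2$. In
particular, exact Poisson spacings come with an infinite number variance.

\section{Conclusion}

The passage from Wigner-Dyson to Poisson spacings in disordered ensembles
does not depend on the Wigner surmise. At the center of the spectrum of large
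orthogonal and unitary matrices, every gamma distribution whose level
repulsion is not stronger than that of the original ensemble is produced by
exactly one disorder, Eq.~(\ref{w}). This includes the Poisson and the
semi-Poisson laws, which the hyperbolic ensemble can only approximate. Each
matrix of these ensembles is still a rescaled Gaussian one. An NND obtained
by ensemble averaging may therefore be exactly Poisson, or exactly
semi-Poisson, while every member has full Wigner-Dyson correlations.

Two questions are left open. We have not proved the analog of (i) for the
symplectic ensemble, where the natural range is $\alpha\le5$, and we have not
determined which Brody distributions with $q>0$ can be reached from the GOE.

\begin{thebibliography}{99}

\bibitem{disord} O. Bohigas, J. X. de Carvalho and M. P. Pato, Phys. Rev. E
{\bf 77}, 011122 (2008); arXiv:0711.3719.

\bibitem{MK} K. A. Muttalib and J. R. Klauder, Phys. Rev. E {\bf 71},
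055101(R) (2005).

\bibitem{ADFR} A. Y. Abul-Magd, B. Dietz, T. Friedrich and A. Richter, Phys.
Rev. E {\bf 77}, 046202 (2008).

\bibitem{AAV} A. Y. Abul-Magd, G. Akemann and P. Vivo, arXiv:0811.1992.

\bibitem{hyp} O. Bohigas and M. P. Pato, {\it Hyperbolic disordered ensembles
of random matrices}, arXiv:1110.2443.

\bibitem{BGS} E. B. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E
{\bf 59}, R1315 (1999); Eur. Phys. J. B {\bf 19}, 121 (2001).

\bibitem{Abul} A. Y. Abul-Magd, {\it Nonextensive and superstatistical
generalizations of random-matrix theory}, arXiv:0902.2943.

\bibitem{AMA} A. Y. Abul-Magd {\it et al.}, {\it Analysis of symmetry breaking
in quartz blocks using superstatistical random matrix theory},
arXiv:1201.1620.

\bibitem{Meht} M. L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier,
Amsterdam, 2004).

\bibitem{BY} J. Bertoin and M. Yor, Electron. Commun. Probab. {\bf 6}, 95
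(2001).

\bibitem{Brody} T. A. Brody, Lett. Nuovo Cimento {\bf 7}, 482 (1973).

\bibitem{Ehr} T. Ehrhardt, Commun. Math. Phys. {\bf 272}, 683 (2007).

\bibitem{MPS} B. M. McCoy, J. H. H. Perk and R. E. Shrock, Nucl. Phys. B
{\bf 220}, 35 (1983).

\bibitem{BE} E. L. Basor and T. Ehrhardt, {\it Determinant computations for
some classes of Toeplitz-Hankel matrices}, arXiv:0804.3073.

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and
Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Secs. XIII.1 and
XIII.4.

\bibitem{Glasser} M. L. Glasser, arXiv:1502.00102.

\bibitem{Vee} D. Veestraeten, arXiv:1505.01948, Eq. (2.1).

\bibitem{HCIZ} Harish-Chandra, Amer. J. Math. {\bf 79}, 87 (1957);
C. Itzykson and J.-B. Zuber, J. Math. Phys. {\bf 21}, 411 (1980).

\end{thebibliography}

\end{document}
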